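\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\newcommand{\define}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Image of the Sampled PHT]{The Image of the Sampled Persistent Homology Transform Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arya, Curry and Mukherjee asked whether one can tell if a finite family of barcodes is the persistent homology transform (PHT) of some shape, sampled in given directions. We prove that no algorithm can do so, even for one fixed finite set of directions. This holds in $\R^d$ for every $d\geq 4$ when the coefficient field has characteristic zero, and for every $d\geq 6$ over any field. In characteristic zero, the smallest polyhedron with prescribed barcodes has no computable size bound. The proof stores the unknowns of a Diophantine equation as linking numbers, which can grow without creating new bars. A second construction shows that approximating the distance to the image of the sampled PHT is at least as hard as Hilbert's tenth problem over $\Q$.
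\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

The persistent homology transform (PHT) of a shape $M\subset\R^d$ records, for each direction $v$, the barcode of the filtration of $M$ by the half-spaces $x\cdot v\leq t$. It was introduced in \cite{TMB}, and Schapira's inversion formula \cite{Schapira} implies that it is injective on constructible sets \cite{CMT,GLM}. Barcodes can therefore serve as coordinates for shapes, and Arya, Curry and Mukherjee \cite{ACM} built a shape space on this principle. To work in these coordinates one would like to know their range. After averaging, interpolating or denoising barcodes, is there still a shape behind them?

The first open problem of \cite[\S5]{ACM} asks for the image of the PHT, and singles out the following version as the more fundamental one. An oracle hands us barcodes for finitely many directions and claims that they all come from one shape. Can we find out whether this is true? The authors point to Minkowski's theorem, which recognizes the normals and facet areas of convex polytopes by a simple criterion. Our main result says that there is no effective criterion for the PHT.

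\begin{thm}[Undecidability of the Image]\label{thm:main}
Let $\Bbbk$ be a field. Let $d\geq 4$ if $\Bbbk$ has characteristic zero, and let $d\geq 6$ otherwise. There is a finite set $\cV$ of rational directions in $\R^d$ with the following property. No algorithm decides, given finite barcodes $(\cB_v)_{v\in\cV}$ with rational endpoints, whether some constructible set in $\R^d$ has barcode $\cB_v$ over $\Bbbk$ in direction $v$ for all $v\in\cV$.
\end{thm}

The two cases are Theorems \ref{thm:zero} and \ref{thm:all}. The dimension and the directions are fixed, and only the barcodes vary. The same open problem asks how to reconstruct a shape when the oracle is honest. Corollary \ref{cor:size} limits both the detection of lies and exact reconstruction.

\begin{cor}
In the setting of Theorem \ref{thm:main}, the families of barcodes that do not come from a shape cannot be recursively enumerated. In characteristic zero, for families that come from a polyhedron, no computable function of the barcodes bounds the number of simplices of a smallest such polyhedron.
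\end{cor}

One might hope to avoid these obstacles by allowing a small error in the bottleneck distance. The following result, proved in a sharper form as Theorem \ref{thm:gap}, addresses this.

\begin{thm}[Approximate Realizability]\label{thm:gap-intro}
Let $d\geq4$ and let $\Bbbk$ have characteristic zero. Suppose an algorithm takes finitely many directions and barcodes, accepts when their bottleneck distance to the image of the sampled PHT is $0$, and rejects when it is at least $1$. Then Hilbert's tenth problem over $\Q$ is decidable.
\end{thm}

According to the recent preprints \cite{OpenAI,BB}, that problem is undecidable, so there is no such algorithm. This last deduction is the only use we make of those preprints. Theorem \ref{thm:main} rests on the classical theorem over $\Z$.

The proof of Theorem \ref{thm:main} combines three observations.
\begin{enumerate}
\item If a cubical grid is lifted to the boundary of a convex polyhedron in $\R^4$, each cell is exposed by its own direction. Barcodes can then force a shape to contain a link, with some linking numbers prescribed and the others free.
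\item If the link lies in two components of the shape, then the barcodes bound the rank of the matrix of linking numbers between its two parts.
\item A thin helix is monotone in all the sampled directions. The free linking numbers can thus be made as large as we like while the barcodes stay in a finite list.
\end{enumerate}

\subsection{Prior Work on Inverse Problems for the PHT}

Most work on finitely many directions assumes that the data come from a shape, and asks when that shape is unique and how to find it; see \cite{CMT,Belton,Fasy} and the survey \cite{OS}. Arya and Curry \cite{AC} interpolate a sampled PHT by Kan extensions, given the maps between the sampled modules. Chambers, Ophelders, Schenfisch and Sollberger \cite{COSS} prove that counting plane triangulations with given vertices and directional degrees, a form of verbose persistence data, is \#P-hard. They too use convex position to force edges.

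The existence question contains the consistency problem of discrete tomography, which is NP-complete \cite{GGP}. Indeed, if the infinite bars of degree zero for $-v$ are born at the negatives of the births for $v$, then each component has width zero along $v$. In this way one can force a shape to be a finite set. We know of no earlier obstruction stronger than this NP-hardness.

We borrow the algebraic side of our reductions. The encoding of equations by rank-three matrix completion is due to Shitov \cite{Shitov}, and their encoding by matroids goes back to von Staudt; see Sturmfels \cite{Sturmfels}. Matrices with prescribed zeros were used to prove NP-hardness in multiparameter persistence in \cite{GC,BBK}, and Section \ref{sec:gap} is close to those papers in spirit. Hilbert's tenth problem was applied to the extension problem of homotopy theory in \cite{Cadek}, and rank completion is related to embeddings of complexes in \cite{Skopenkov}.

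\subsection{Our Contribution to the Range Problem}

What is new here is the passage between matrices and barcodes. It must work for an arbitrary shape, with no bound on its complexity and no given vertex set. It must also produce the barcodes without knowing a solution of the equations. Section \ref{sec:zero} does both in $\R^4$. Section \ref{sec:all} uses two more coordinates to certify a rank over $\Q$ by homology with finite coefficients. We do not settle dimensions $2$ and $3$, or dimensions $4$ and $5$ in positive characteristic.

\section{Background on Barcodes, Links and Diophantine Equations}

\subsection{Samples of the PHT}

A \define{shape} is a constructible set, that is, a compact set definable in an o-minimal expansion of the real field. Pairs of shapes can be triangulated \cite{vdD}. Homology has coefficients in $\Bbbk$ unless indicated otherwise.

A \define{height} is a non-constant affine function $\ell:\R^d\to\R$ with rational coefficients. For a shape $M$, the module $t\mapsto H_i(M\cap\{\ell\leq t\})$ has a finite barcode of intervals $[b,e)$ with $e\leq\infty$; see \cite{CMT,ACM}. Replacing $\ell$ by another height with the same direction only changes the variable $t$ affinely, so we use heights in place of directions.

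\begin{defn}[Samples]
Let $\cV$ be a finite set of heights. A \define{sample} $\cB$ over $\cV$ consists of a finite barcode with rational endpoints for each $\ell\in\cV$ and each degree $i<d$. It is \define{realizable} if these are the barcodes of one shape. We write $\rk^\ell_i(s,t)$ for the number of bars that contain $[s,t]$, and $\rk^\ell_i(s,\infty)$ for the number that contain $[s,\infty)$.
\end{defn}

For a shape, these numbers are the ranks of the maps induced by inclusions of sublevel sets.

\begin{defn}[Type of a Filtration]
Let $\Sigma\subset\Q$ be finite. A filtration $(Y_t)_{t\in\R}$ has \define{type} $(\Sigma,\beta)$ if $\dim H_*(Y_t)\leq\beta$ for all $t$, and $H_*(Y_s)\to H_*(Y_t)$ is an isomorphism whenever $(s,t]$ misses $\Sigma$.
\end{defn}

The sublevel filtration of a rational piecewise linear (PL) function on a rational polyhedron has a computable type, given by the vertex values and the number of simplices. The Mayer--Vietoris sequence and the five lemma compute a type for a union of two filtrations by shapes from types for the two filtrations and their intersection.

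\begin{lem}[Finitely Many Candidates]\label{lem:list}
Let $S$ be a set of positive integers. Suppose that from $a\geq1$ one can compute a pair $(\Sigma,\beta)$ and finitely many decidable conditions on samples over $\cV$, such that:
\begin{enumerate}
\item if $a\in S$, some shape satisfies the conditions and has type $(\Sigma,\beta)$ for all $\ell\in\cV$;
\item if any shape satisfies the conditions, then $a\in S$.
\end{enumerate}
Then from $a$ one can compute a finite list of samples, the \define{candidates}, such that $a\in S$ if and only if some candidate is realizable.
\end{lem}
\begin{proof}
Only finitely many samples have all finite endpoints in $\Sigma$ and at most $\beta$ bars through any point for each height. List those that satisfy the conditions.
\end{proof}

\subsection{Linking Numbers}

The \define{exterior} of a subpolyhedron is the complement of an open regular neighborhood. We use three classical facts.
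\begin{enumerate}[label=(K\arabic*)]
\item For an oriented $n$-component link in $S^3$, or in the interior of a cube, linking numbers identify the first integral homology of the exterior with $\Z^n$.
\item If two rational $1$-cycles in $\R^3\times\{0\}$ bound disjoint chains in $\R^3\times[0,\infty)$, then their linking number is zero.
\item An unlink in the interior of a facet of a $4$-cube bounds properly immersed PL discs in the $4$-cube with the following properties. They have finitely many double points, their union is connected, and the fundamental group of its exterior is free abelian on the meridians.
\end{enumerate}
For (K1) and (K2) see \cite{Rolfsen}. For (K3), start with standard disjoint discs, whose exterior has free fundamental group on the meridians. Then perform one finger move for each pair of discs. Along a suitable arc, this adds exactly the relation that the two meridians commute \cite[Lecture I]{Casson}.

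\subsection{Partial Matrices}

A \define{partial matrix} has entries in $\Z\cup\{*\}$. A \define{solution} is an integer matrix of rank at most $3$ obtained by filling in the entries $*$. We need a one-parameter version of Shitov's construction \cite{Shitov}, and include a proof.

\begin{lem}\label{lem:matrix}
There is an $m\times n$ partial matrix $A(a)$, with one entry $(i_0,j_0)$ equal to a parameter $a$ and all other entries fixed, such that:
\begin{enumerate}
\item $A(a)$ has a solution if and only if $A(-a)$ has one;
\item $S=\{a\geq1 \mid A(a)\text{ has a solution}\}$ is recursively enumerable but not decidable;
\item every solution is a product of integer matrices of sizes $m\times3$ and $3\times n$.
\end{enumerate}
\end{lem}
\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable subset of $\Z$ is the set of values of $x_1$ on the integer solutions of a polynomial equation. Apply this to an undecidable such set that is symmetric about $0$. By adding unknowns, replace the equation with a system of equations $r+s=t$ and $rs=t$, where $r,s,t\in\Xi=\{0,1,x_1,x_2,\dots\}$ and $\Xi$ is finite.

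Label the first three rows, and the first three columns, by the unit vectors of $\Z^3$. Label further rows by the triples $(1,s,t)$, and further columns by
\[
(r,-1,0),\quad (r,0,-1),\quad (r,1,-1),\quad (0,r,-1),
\]
for all $r,s,t\in\Xi$. Where the dot product of the labels is a constant polynomial, prescribe that constant. For each equation $r+s=t$ prescribe $0$ in row $(1,s,t)$ and column $(r,1,-1)$. For each equation $rs=t$ prescribe $0$ in row $(1,s,t)$ and column $(0,r,-1)$. Prescribe $a$ in row $(1,x_1,0)$ and column $(0,1,0)$. All other entries are $*$. An integer solution of the system with $x_1=a$ gives a solution of $A(a)$ by evaluating the dot products.

Conversely, a solution of $A(a)$ has rank $3$ and an identity block in its corner. Each entry is therefore the dot product of the first three entries of its row with the first three entries of its column. This proves (3). These triples agree with the labels in every constant coordinate. Let $\bar s$ be the second entry of row $(1,s,0)$, and call a row or column \emph{correct} if its triple is its label with each $s\in\Xi$ replaced by $\bar s$.

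We now use the entries whose label product is identically zero. Row $(1,s,0)$ shows that column $(s,-1,0)$ is correct, so row $(1,s,t)$ has second entry $\bar s$. Column $(0,1,-1)$ then shows that row $(1,t,t)$ is correct. That row shows that column $(t,0,-1)$ is correct, and hence so is every row. Rows $(1,0,r)$ and $(1,1,r)$ show that columns $(r,1,-1)$ and $(0,r,-1)$ are correct. The remaining prescribed entries say that the $\bar x_i$ solve the system with $\bar x_1=a$.
\end{proof}

We fix $A(a)$ and $S$ from now on.

\section{Undecidability in Dimension Four}\label{sec:zero}

We first describe the directions and a reference link. We then extract a solution of $A(\pm a)$ from any shape that resembles this link cell by cell, and finally build such a shape from a solution. All polyhedra are chosen with rational vertices.

\subsection{Lifting a Grid}

Let $Q=[-J,J]^3$, where $J$ is a large integer, and put
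\[
\psi(x)=\sum_{i=1}^3\sum_{k=-J}^{J}|x_i-k|.
\]
The planes $x_i=k$ cut $\R^3$ into closed \define{cells}: the vertices, edges, squares and cubes of the grid in $Q$, and some unbounded cells. For a cell $\sigma$, define an affine function $\lambda_\sigma$ by replacing each term $|x_i-k|$ with $\epsilon(x_i-k)$. Here $\epsilon\in\{0,\pm1\}$ is the sign of $x_i-k$ on the relative interior of $\sigma$. The function $h_\sigma=\psi-\lambda_\sigma$ is affine on each cell. It vanishes on $\sigma$, and it is at least the distance to $\sigma$ in the maximum norm.

Our heights on $\R^4=\R^3\times\R$ are $\ell_\sigma(x,z)=z-\lambda_\sigma(x)$. We describe subsets of $\R^4$ in the PL coordinates $(x,s)$, where $s=z-\psi(x)$. Thus
\[
\ell_\sigma=s+h_\sigma(x),\qquad
P:=\bigcap_\sigma\{\ell_\sigma\geq0\}=\R^3\times[0,\infty),\qquad
P\cap\{\ell_\sigma\leq0\}=\sigma\times\{0\}.
\]
We identify $\R^3$ with $\R^3\times\{0\}$, and write $N_\sigma=N\cap\sigma$ for a shape $N\subset P$.

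\subsection{The Reference Link}

For $a\geq1$ let $L=L(a)$ be an oriented polygonal link in the interior of $Q$, with \define{red} components $R_1,\dots,R_m$ and \define{blue} components $B_1,\dots,B_n$. It consists of grid edges, except in the pairwise disjoint \define{special regions} described in (L1) and (L2).
\begin{enumerate}[label=(L\arabic*)]
\item For each entry $A_{ij}=*$ there is a \define{free cube}. It meets $L$ in exactly one arc of $R_i$ and one arc of $B_j$. The interiors of these arcs lie in the open cube, and their ends are the four corners of one square, with alternating colors.
\item The \define{column} $[0,1]^2\times[-1,2]$, with middle cube $C=[0,1]^3$, meets $L$ in exactly two arcs. An arc of $B_{j_0}$ runs through the open column from a bottom corner to a top corner, and crosses $C$ along its vertical axis. An arc of $R_{i_0}$ runs on the four vertical squares of $C$ from $(0,0,0)$ to $(0,0,1)$, making $a$ turns and rising at a constant rate. The rest of $R_{i_0}$ contains a grid vertex at distance at least $2$ from $C$.
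\item For every pair $(i,j)$, some grid edge meets $L$ exactly in its two ends, one on $R_i$ and one on $B_j$.
\item The blue components form an unlink. We have $\lk(R_i,B_j)=A_{ij}(a)$ if this entry is prescribed, and $\lk(R_i,B_j)=0$ otherwise.
\end{enumerate}
To construct $L$, start with a link satisfying (L4) for $a=0$. Pull out fingers by an isotopy to create the local pictures (L1)--(L3) far from one another, with a vertical edge in place of the helix. Route the remaining arcs along the grid. Finally insert the helix with the appropriate handedness. Only this last step depends on $a$, so $J$ and the heights $\ell_\sigma$ are fixed.

\subsection{From a Shape to a Solution}

\begin{prop}\label{prop:sound}
Suppose a shape $N\subset\R^4$ has the following properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $N\subset P$, and $N$ has exactly two components.
\item For each cell $\sigma\subset Q$, the set $N_\sigma$ has as many components as $L\cap\sigma$, and it meets as many components of $N$ as there are colors in $L\cap\sigma$. Moreover $H_1(N_C)=0$.
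\item For each vertical edge $e$ of $C$ and each square $f\supset e$ of $C$, the map $\pi_0(N_e)\to\pi_0(N_f)$ is injective.
\item The map $H_1(N\cap Q;\Q)\to H_1(N;\Q)$ has rank at most $3$.
\end{enumerate}
Then $a\in S$.
\end{prop}
\begin{proof}
We construct loops $R_i',B_j'$ in $N\cap Q$ that agree with $R_i,B_j$ outside the special regions. By (G2), $N$ contains every grid vertex on $L$. If a grid edge $e$ lies in $L$, then $N_e$ is connected and contains both ends, so $N_e=e$.

Suppose instead that $e$ meets $L$ exactly in its ends, and that these have different colors. Then $N_e$ has two components, one at each end, and they lie in different components of $N$. This applies to the edges in (L3) and to the four sides of the square in (L1).

\emph{The free cubes.} Since $N$ has two components, two opposite corners of the square in (L1) lie in one of them, and the other two corners lie in the other. The part of $N$ in the free cube has exactly two components. It therefore contains a path between each pair of opposite corners. We use these paths in place of the arcs of $L$.

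At this point the parts of $R_{i_0}'$ and $B_{j_0}'$ outside the column are paths in $N$, and all other loops are complete. By (L3), the red ones lie in one component $N_r$ of $N$, and the blue ones lie in the other component $N_b$.

\emph{The blue path in the column.} Consider the three cubes of the column and the two horizontal squares of $C$. Each meets $L$ in one red and one blue component. By (G2), each meets $N_b$ in a nonempty connected set. So we can close up $B_{j_0}'$ by a path in $N_b$ inside the column, with a subpath that crosses $C$ from bottom to top.

\emph{The red path in the column.} Let $e_0,e_1,e_2,e_3,e_4=e_0$ be the vertical edges of $C$ in the order in which the helix meets them. Let $f_k$ be the square between $e_{k-1}$ and $e_k$. By (G2), $N$ has $a+1$ components in each of $e_0,f_1,f_4$, and $a$ components in each of $e_1,e_2,e_3,f_2,f_3$. Also $N_{e_0}\subset N_r$, since $L\cap e_0$ has one color. The injections in (G3) are thus bijections, except those for $e_1\subset f_1$ and $e_3\subset f_4$.

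Number the components on each edge from bottom to top. The $k$-th component of $N_{e_2}$ is joined through $f_2$ and $f_1$ to component $\alpha(k)$ of $N_{e_0}$, and through $f_3$ and $f_4$ to component $\omega(k)$. Disjoint paths across a square preserve order, so
\[
\alpha,\omega:\{1,\dots,a\}\to\{1,\dots,a+1\}
\]
are strictly increasing. For each $k$ we have a path in $N_r$ from component $\alpha(k)$ to component $\omega(k)$ that goes once around the vertical squares.

Suppose that $\alpha(k)=\omega(k)$. Then this path closes to a loop, which bounds a chain in $N_r\cap C$ because $H_1(N_C)=0$. Extend the blue subpath vertically out of $C$ and close it up far away. The resulting loop misses that chain. But pushing it horizontally to the axis shows that it links the red loop once, a contradiction.

Hence $\alpha(k)-k$ and $\omega(k)-k$ are nondecreasing functions with values in $\{0,1\}$ and sum $1$. Both are constant. The $a$ paths therefore concatenate to a path from $(0,0,0)$ to $(0,0,1)$ on the vertical squares, making $\pm a$ turns. It completes $R'_{i_0}$.

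\emph{The linking matrix.} Put $X_{ij}=\lk(R_i',B_j')\in\Z$. If $A_{ij}$ is prescribed and $(i,j)\neq(i_0,j_0)$, then no special region meets both $R_i$ and $B_j$. Straight-line homotopies inside the special regions give $X_{ij}=A_{ij}$.

For $(i_0,j_0)$ the free cubes are treated in the same way. In the column, the straight-line homotopy from the blue path to the original blue arc moves through the open column, which the red loop avoids. The red path is then homotopic, within the vertical squares, to a helix with $\pm a$ turns. So $X_{i_0j_0}=\pm a$.

Let $K_r\subset\Q^m$ and $K_b\subset\Q^n$ be the spaces of relations among the $R_i'$ in $H_1(N_r;\Q)$ and among the $B_j'$ in $H_1(N_b;\Q)$. By (K2), $u^{T}Xv=0$ for all $u\in K_r$ and $v\in K_b$. Together with (G4), this gives
\[
\operatorname{rank}X\leq\operatorname{codim}K_r+\operatorname{codim}K_b\leq3 .
\]
Thus $X$ is a solution of $A(\pm a)$, and $a\in S$.
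\end{proof}

The hypotheses can be read from barcodes. Writing $\rk^\sigma$ for $\rk^{\ell_\sigma}$, consider the following conditions. Here $T\geq2$ is a fixed integer with $h_C\leq T-2$ on $Q$.
\begin{enumerate}[label=(B\arabic*)]
\item For each cell $\sigma$, no bar of $\ell_\sigma$ is born before $0$, and there are exactly two infinite bars in degree $0$.
\item For each cell $\sigma\subset Q$, the numbers $\rk^\sigma_0(0,0)$ and $\rk^\sigma_0(0,\infty)$ are the numbers of components and of colors in $L\cap\sigma$. Moreover $\rk^C_1(0,0)=0$.
\item $\rk^e_0(0,1)=\rk^e_0(0,0)$ for each vertical edge $e$ of $C$.
\item $\rk^C_1(T-1,\infty)\leq3$.
\end{enumerate}
Conditions (B1) and (B2) restate (G1) and (G2). On $C$, the function $h_e$ is the $\ell^1$-distance to $e$. It is at most $1$ on the two squares containing $e$, so (B3) implies (G3). In characteristic zero, ranks over $\Bbbk$ and over $\Q$ agree, and (B4) implies (G4).

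\subsection{From a Solution to a Shape}\label{sec:build}

We make some further choices, none of which depends on $a$. Choose a rational vector that is not annihilated by any nonzero differential of any $h_\sigma$ on any cube. In each free cube choose affine coordinates $(\tau,u)\in\R\times\R^2$, with the $\tau$-axis along this vector, such that the box
\[
D=[0,3]\times\{|u|\leq4\}
\]
lies in the open cube. Here $|u|$ is the maximum norm. By making the unit of $u$ small, we arrange that
\begin{equation}\tag{$\dagger$}\label{eq:mono}
\parbox{0.8\textwidth}{each $h_\sigma$ is either constant on $D$, or strictly monotone along every path $(\tau,u(\tau))$ in $D$ for which $u$ is $3$-Lipschitz.}
\end{equation}
After an isotopy inside the cube, $L$ meets $D$ in the blue segment $u=0$ and the red segment $u=(3,0)$.

Choose an open regular neighborhood $U$ of the blue link with $U\cap D=\{|u|<1\}$ in each box. Its closure should miss $\partial Q$, the red link and the vertical squares of $C$. Put $E=Q\setminus U$. In the $4$-cube $Q\times[T+1,T+2]$, let $\Delta$ be the union of the discs that (K3) provides for the blue link at level $T+1$. Let $W$ be the exterior of $\Delta$, chosen to meet that level in $E\times\{T+1\}$.

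Now let $X$ be a solution of $A(a)$. In the box of the entry $(i,j)$, let $\rho(\tau)$ equal $1$ at $\tau=0$ and $\tau=3$, equal $(8|X_{ij}|+1)^{-1}$ on $[1,2]$, and be affine in between. Replace $U\cap D$ by $\{|u|<\rho(\tau)\}$. Replace the red segment by
\[
u(\tau)=3\rho(\tau)\theta(\tau).
\]
Here $\theta=(1,0)$ outside $[1,2]$, and on $[1,2]$ it runs $|X_{ij}|$ times around the square $|u|=1$ at constant speed. This path is $3$-Lipschitz. Choose its sense so that the linking number becomes $X_{ij}$.

Call the new link $L_X$, its red part $R_X$, and the new exterior $E_X$. Then $E_X$ contains $R_X$ and deformation retracts onto $E$. Define
\[
W_X=(E_X\times[T,T+1])\cup W,\qquad
M_X=(L_X\times[0,T+1])\cup W_X\cup\Delta .
\]
The set $W_X$ is a connected PL $4$-manifold that deformation retracts onto $W$. By (K1) and (K3), $\pi_1(W_X)=\Z^n$, and the $i$-th red loop at level $T$ represents the $i$-th row of $X$.

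We call a filtration \define{uniform} if it has a type that can be computed from $a$ alone, without knowing $X$.

\begin{prop}\label{prop:complete}
The polyhedron $M_X$ satisfies \textup{(B1)--(B4)}, and its filtration by each $\ell_\sigma$ is uniform.
\end{prop}
\begin{proof}
The polyhedron lies in $P$ and has a red and a blue component. For $t<T$, its sublevel set $\{\ell_\sigma\leq t\}$ deformation retracts vertically onto $L_X\cap\{h_\sigma\leq t\}$. This gives (B1) and (B2).

Two points of $L_X\cap e$ are joined by two arcs of $L_X$. One crosses the edge of $C$ opposite to $e$, where $h_e=2$. The other contains the distant vertex of (L2). Neither lies in $\{h_e\leq1\}$, which proves (B3). The sublevel set $\{\ell_C\leq T-1\}$ retracts onto all of $L_X$. The blue loops bound in $M_X$, and the red loops represent the rows of $X$. This proves (B4).

For uniformity, fix $h=h_\sigma$. We claim that there are $h$-preserving homeomorphisms from the red part of $L$ to $R_X$, and from $E$ to $E_X$. They need not be compatible with each other. For the first, note that the old and new red arcs in a box have the same ends. By \eqref{eq:mono}, $h$ is constant on both or strictly monotone on both.

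For the second, let $\varphi_\tau$ be the homeomorphism of $[0,4]$ that fixes the ends, sends $1$ to $\rho(\tau)$, and is affine on $[0,1]$ and $[1,4]$. Put
\[
\Phi(\tau,u)=\bigl(\tau,\ \varphi_\tau(|u|)\,u/|u|\bigr),\qquad \Phi(\tau,0)=(\tau,0).
\]
This homeomorphism of $D$ fixes $\partial D$ and carries $E\cap D$ to $E_X\cap D$. If $h$ is constant on $D$, we use $\Phi$. Otherwise, the second coordinate of $\Phi$ is $1$-Lipschitz in $\tau$. So $h$ and $h\Phi$ are strictly monotone on each segment $[0,3]\times\{u\}$, with the same end values. Reparametrizing these segments gives a unique homeomorphism $\Psi$ of $D$ that preserves $u$ and satisfies $h\Phi\Psi=h$. It fixes $\partial D$ and preserves $E\cap D$. We use $\Phi\Psi$ on $D$ and extend by the identity outside the boxes. This proves the claim.

Since $\ell_\sigma=s+h$, the filtrations of $R_X\times[0,T]$, $R_X\times\{T\}$ and $E_X\times[T,T+1]$ are uniform. So are those of $E\times\{T+1\}$, $W$ and the blue component, which do not depend on $X$. The red component is obtained by gluing $R_X\times[0,T]$ and $W$ to $E_X\times[T,T+1]$ along $R_X\times\{T\}$ and $E\times\{T+1\}$. Two applications of Mayer--Vietoris finish the proof.
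\end{proof}

\subsection{The Main Theorem in Characteristic Zero}

\begin{thm}\label{thm:zero}
Let $\Bbbk$ have characteristic zero and let $d\geq4$. There is a finite set of heights on $\R^d$ over which realizability is undecidable.
\end{thm}
\begin{proof}
For $d=4$ take the heights $\ell_\sigma$ and the conditions (B1)--(B4). Propositions \ref{prop:sound} and \ref{prop:complete} verify the hypotheses of Lemma \ref{lem:list}. An algorithm for realizability would therefore decide $S$.

For $d>4$, add each extra coordinate and its negative to the heights. Require that none of their bars is born before $0$. This confines the shape to $\R^4$, and the new filtrations of $M_X$ are uniform.
\end{proof}

\section{Arbitrary Coefficient Fields}\label{sec:all}

In characteristic $p$, condition (B4) bounds only the rank of $X$ modulo $p$. The rank of a map can drop modulo $p$, but a Betti number cannot. We will therefore arrange that the link lies in a sublevel set whose first Betti number is $3$. We obtain this set by attaching a mapping cylinder to $M_X$.

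\begin{lem}\label{lem:Y}
For each solution $X$ there are a polyhedron $Y\supset L_X\times[0,1]$ and PL maps $F:Y\to M_X$ and $q:Y\to[0,2]$ such that:
\begin{enumerate}
\item $\dim H_1(Y)=3$;
\item on $L_X\times[0,1]$ the map $F$ is the identity and $q=s$, and elsewhere $q\geq1$;
\item the map $(F,q)$ is injective;
\item the filtration of $Y$ by $q$ is uniform.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X=X'X''$ as in Lemma \ref{lem:matrix}(3). Let $\Theta$ be the $2$-skeleton of the $3$-torus, so that $\pi_1(\Theta)=\Z^3$. Attach a disc to each blue circle of $L_X\times\{1\}$. Join the $i$-th red circle to $\Theta$ by the mapping cylinder of a loop that represents the $i$-th row of $X'$. The result $Y$ satisfies (1). It has a cell structure whose number of cells depends only on $m$ and $n$.

Let $F$ map the $j$-th blue disc to the union of $B_j\times[1,T+1]$ and the $j$-th disc of $\Delta$. Map the three circles of $\Theta$ to loops in $W_X$ that represent the rows of $X''$. Since $\pi_1(W_X)$ is abelian, this extends over $\Theta$. Map initial annuli of the red cylinders homeomorphically onto $R_X\times[1,T]$. The equation $X=X'X''$ allows us to extend over the rest of the cylinders, with values in $W_X$.

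By general position in the $4$-manifold $W_X$ \cite{RS}, we may assume that $F$ has only finitely many multiple points. We may also assume that their preimages lie in open $2$-cells outside $L_X\times[0,1]$. In each $2$-cell outside $L_X\times[0,1]$, choose a closed PL disc in the open cell whose interior contains the preimages in that cell. Put $q=1$ outside these discs and $L_X\times[0,1]$. On each disc let $q$ be a cone function that rises from $1$ on the boundary to $2$ at an interior point. After composing with PL homeomorphisms of the discs that fix their boundaries, $q$ takes distinct values at the finitely many preimages. This gives (2) and (3).

The sublevel sets of $q$ retract onto $L_X$ for $0\leq t<1$ and onto the $1$-skeleton together with $L_X\times[0,1]$ for $1\leq t<2$. They equal $Y$ for $t\geq2$. This gives (4).
\end{proof}

\begin{thm}\label{thm:all}
Let $\Bbbk$ be any field and let $d\geq6$. There is a finite set of heights on $\R^d$ over which realizability is undecidable.
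\end{thm}
\begin{proof}
As before, it suffices to treat $d=6$. Let $y$ and $\gamma$ be the last two coordinates. Fix an integer $G\geq1$ that bounds $\ell_C$ on $Q\times[0,T+2]$, and put $K=T+2G$. The heights are
\[
\ell_\sigma,\qquad \ell_\sigma+y,\qquad y,\qquad Ky\pm\gamma,\qquad g=\ell_C+\gamma .
\]
We impose the following conditions and check the hypotheses of Lemma \ref{lem:list}.
\begin{enumerate}[label=(\roman*)]
\item No bar of any $\ell_\sigma$ or of $Ky\pm\gamma$ is born before $0$.
\item Every bar of $y$ equals $[0,\infty)$.
\item (B1)--(B3) hold with $\ell_\sigma+y$ in place of $\ell_\sigma$.
\item $\rk^g_1(T-1,T-1)\leq3$.
\end{enumerate}

\emph{From a shape to a solution.} Let $N^+$ satisfy these conditions, and put $N=N^+\cap\{y=0\}$. By (i), $N^+$ lies in $P\times\{|\gamma|\leq Ky\}$. Hence $N\subset P$, and $N^+\cap\{\ell_\sigma+y\leq0\}=N_\sigma$. By (ii), $H_*(N^+,N;\Bbbk)=0$. The integral homology of this pair is finitely generated, so also $H_*(N^+,N;\Q)=0$.

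Condition (iii) now gives (G1)--(G3) for $N$. The set $N\cap Q$ lies in $N^+\cap\{g\leq T-1\}$. By (iv) and the universal coefficient theorem, the latter has rational first Betti number at most $3$. The map to $H_1(N^+;\Q)=H_1(N;\Q)$ thus has rank at most $3$, which is (G4). Proposition \ref{prop:sound} gives $a\in S$.

\emph{From a solution to a shape.} With $Y,F,q$ as in Lemma \ref{lem:Y}, define $\tilde g:Y\times[0,2]\to\R$ by
\[
\tilde g(w,0)=\ell_C(F(w)),\qquad \tilde g(w,1)=T-1+Gq(w),\qquad \tilde g(w,2)=T-3+q(w),
\]
and by affine interpolation in $y$. On $L_X\times[0,1]$ we have $\ell_C\leq T-1$, and elsewhere $q\geq1$. Hence $\tilde g$ is nondecreasing in $y$ on $[0,1]$. It is nonincreasing on $[1,2]$, and its slopes have absolute value at most $K$. Define the compact semialgebraic set
\[
M^+=(M_X\times\{(0,0)\})\ \cup\ \bigl\{\bigl(F(w),\,y,\,\tilde g(w,y)-\tilde g(w,0)\bigr)\ \big|\ w\in Y,\ 0\leq y\leq2\bigr\}.
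\]
Since $(F,q)$ is injective, this parametrization is injective for $y>0$. So $M^+$ is the mapping cylinder of $F$, and $g$ pulls back to $\tilde g$.

Every height other than $g$ is nondecreasing along the lines of the cylinder. Its sublevel sets therefore deformation retract onto those of $M_X$. By Proposition \ref{prop:complete}, these filtrations are uniform and (i)--(iii) hold.

Finally, cut $M^+\cap\{g\leq t\}$ along $y=1$. The lower piece retracts onto $M_X\cap\{\ell_C\leq t\}$. The upper piece retracts onto $\{q\leq t-T+3\}$. Their intersection is $\{q\leq(t-T+1)/G\}$. All three filtrations are uniform, so the filtration by $g$ is too. At $t=T-1$ the intersection is $L_X$, its inclusion in the lower piece is a homotopy equivalence, and the upper piece retracts onto $Y$. This proves (iv).
\end{proof}

\begin{cor}\label{cor:size}
Over the heights of Theorem \ref{thm:zero} or \ref{thm:all}, the non-realizable samples are not recursively enumerable. In the setting of Theorem \ref{thm:zero}, there is no computable function $f$ on samples such that every sample $\cB$ realized by a polyhedron is realized by one with at most $f(\cB)$ simplices.
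\end{cor}
\begin{proof}
An integer $a\geq1$ lies outside $S$ exactly when all of its candidates are non-realizable. The complement of $S$ is not recursively enumerable, which proves the first statement.

For a fixed abstract complex, the barcodes of a linear embedding are determined by the heights of the vertices and their order. So the existence of a linear embedding with given barcodes is a first-order statement about real numbers, and it is decidable by Tarski's theorem. Given $f$, we could then decide whether some candidate for $a$ is realized by a polyhedron. Since $M_X$ is a polyhedron, this would decide $S$.
\end{proof}

\section{Approximate Realizability}\label{sec:gap}

The arguments above use exact incidences with the faces of $P$. We now give a reduction that tolerates errors. Its directions depend on the input.

\begin{defn}[Distance to the Image]
For a sample $\cB$ and a shape $M$, take the largest bottleneck distance between corresponding barcodes, over all sampled heights and all degrees. Let $\delta(\cB)$ be the infimum of this quantity over all shapes.
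\end{defn}

\begin{thm}\label{thm:gap}
Let $d\geq4$ and let $\Bbbk$ have characteristic zero. From a finite matroid one can compute finitely many samples and a rational $\e>0$ with the following properties. If the matroid is representable over $\Q$, then one of the samples has $\delta=0$. Otherwise all of them have $\delta\geq\e$.
\end{thm}

Sturmfels \cite{Sturmfels} proved that representability of matroids over $\Q$ is decidable if and only if the existence of rational zeros of integer polynomials is decidable. Theorem \ref{thm:gap-intro} follows, since scaling all endpoints by $1/\e$ scales $\delta$ by the same factor.

We may assume that the matroid has no loops and has rank $r\geq2$. List all pairs $(e_i,H_i)$, $1\leq i\leq n$, in which $H_i$ is a hyperplane of the matroid and $e_i$ is an element outside it. Then $n\geq2$. Write $i\perp j$ if $e_i\in H_j$.

\begin{lem}\label{lem:matroid}
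The matroid is representable over $\Q$ if and only if there are vectors $u_i\in\Q^r$ and functionals $\phi_j$ on $\Q^r$ with $\phi_i(u_i)\neq0$ for all $i$, and $\phi_j(u_i)=0$ whenever $i\perp j$.
\end{lem}
\begin{proof}
Given a representation, let $u_i$ represent $e_i$ and let $\phi_j$ define the span of $H_j$.

Conversely, let $b_1,\dots,b_r$ be a basis of the matroid. Pair each $b_k$ with the hyperplane spanned by the others. The corresponding vectors and functionals are dual bases up to scaling. Any $u_i$ with $e_i=b_k$ is nonzero and is killed by the other $r-1$ functionals, so it is proportional to the $k$-th vector. Thus $e_i\mapsto u_i$ is well defined up to scale and takes bases to bases. An $r$-element set that is not a basis lies in some $H_j$, so its vectors lie in the kernel of $\phi_j\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
On $\R^2$ put $\alpha_i(x)=\frac12(ix_1+x_2/i)$ and $p_i=(1/i,i)$. Then $\alpha_i(p_k)\geq1$, with equality only for $k=i$. On the nonnegative quadrant, $\alpha_j\leq n\alpha_i$. Let $c=2n^2$, and write the first four coordinates of $\R^d$ as $(x',x'')\in\R^2\times\R^2$. The heights are these four coordinates together with
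\[
\mu_i=\alpha_i(x')+\alpha_i(x''),\qquad \nu_{ij}=\alpha_i(x')+\alpha_j(x'')/c .
\]
Where the four coordinates are nonnegative, we have
\begin{equation}\tag{$\ddagger$}\label{eq:nest}
\{\mu_i\leq t\}\subset\{\mu_1\leq2nt\}\subset\{\mu_j\leq ct\},\qquad
\{\mu_i\leq t\}\subset\{\nu_{ij}\leq t\}\subset\{\mu_j\leq ct\}.
\end{equation}
We impose the following conditions.
\begin{enumerate}[label=(D\arabic*)]
\item None of the four coordinates has a bar born before $0$.
\item $\rk_1^{\mu_i}(1,c)\geq1$ for all $i$.
\item $\rk_1^{\nu_{ij}}(1,1)=0$ whenever $i\perp j$.
\item $\rk_1^{\mu_1}(2n,2n)\leq r$.
\end{enumerate}

Let $\Gamma\subset\R^4$ be the straight-line graph with vertices
\[
P_i=(p_i,0),\qquad K_j=(0,cp_j),\qquad O=((2n,2n),0).
\]
Its edges are $P_iO$ for all $i$, and $P_iK_j$ for $i\perp j$. It is embedded, because the $p_i$ lie on distinct rays and no two of them are collinear with $(2n,2n)$. Let $\Sigma$ be the set of values of the heights at its vertices. Let $\beta$ be $2r+2$ times its total number of vertices and edges. We output all samples that satisfy (D1)--(D4), have finite endpoints in $\Sigma$, and have at most $\beta$ bars through any point for each height.

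\emph{From a representation to nearby shapes.} Take $u_i,\phi_j$ as in Lemma \ref{lem:matroid}, scaled so that $u_i\in\Z^r$. Surround each vertex of $\Gamma$ by a small $3$-sphere. Along each edge, join the two spheres by a thin tube $S^1\times[0,1]$, with $S^1$ oriented. From the sphere at a vertex $v$ remove an open tubular neighborhood of a link that avoids the ends of the tubes, and call the remainder $Y_v$. The link has $r$ components at $O$, one at each $P_i$, and none at $K_j$.

By (K1), the first integral homology of $Y_v$ is $\Z^r$, $\Z$ or $0$, respectively. Choose the linking numbers so that every tube represents $1$ at $P_i$, and the tube along $P_iO$ represents $u_i$ at $O$. Let $Y$ be the union of the tubes and the $Y_v$. It can be taken semialgebraic.

Let $\pi:Y\to\Gamma$ collapse each $Y_v$ to $v$ and each tube to its edge. A sublevel set of $\ell\circ\pi$ deformation retracts onto the part of $Y$ over the subgraph spanned by the vertices with $\ell\leq t$. By Alexander duality, $\dim H_*(Y_v)\leq2r$. So these filtrations have type $(\Sigma,\beta)$.

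Their barcodes satisfy (D1). For (D3), the subgraph is the edge $P_iK_j$, and the tube kills the generator at $P_i$. For (D4), it is the star of $O$, over which the first homology has dimension $r$. For (D2), the subgraph at level $1$ is $P_i$, and at level $c$ it is spanned by $O$, $K_i$ and all the $P_k$. Consider the cohomology classes $\phi_i$ on $Y_O$, $\phi_i(u_k)$ on $Y_{P_k}$, and $0$ on $Y_{K_i}$. They agree along the tubes, so they extend to a class on this sublevel set. This class is nonzero on the generator at $P_i$, which proves (D2).

The barcodes of the functions $\ell\circ\pi$ thus form one of our samples. As the spheres and tubes shrink, $\pi$ moves points arbitrarily little. By the stability theorem \cite{CEH}, the barcodes of $Y$ come arbitrarily close to our finite list. Some member of the list has $\delta=0$.

\emph{From a nearby shape to a representation.} Compute a rational $\eta>0$ such that $\Sigma$ misses $(t,(1+4\eta)t]$ for $t\in\{1,2n,c\}$, and put $\e=\eta/(2n+2)$. Suppose a shape $N$ is at distance less than $\e$ from a sample $\cB$ on the list. By (D1), its first four coordinates are at least $-\e$. Translate it by $\e$ in each of them. This shifts every height by at most $2n\e$. Now \eqref{eq:nest} holds on $N$, and $N$ is at distance less than $\eta$ from $\cB$.

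Let $s\leq t$ belong to $\{1,2n,c\}$. A bar of $\cB$ that contains $[s,t]$ extends past $(1+4\eta)t$. It is therefore matched with a bar of $N$ that contains $[(1+\eta)s,(1+3\eta)t]$. Conversely, such a bar of $N$ is longer than $2\eta$, so it is matched. Its partner dies after $t$ and is born before $(1+2\eta)s$, hence no later than $s$. The ranks of $\cB$ at $(s,t)$ thus equal those of $N$ at $((1+\eta)s,(1+3\eta)t)$. We may compute them over $\Q$.

By (D2), there is a class $u_i\in H_1(N\cap\{\mu_i\leq1+\eta\};\Q)$ and a functional $\phi_i$ on $H_1(N\cap\{\mu_i\leq(1+3\eta)c\};\Q)$ with $\phi_i(u_i)\neq0$. By \eqref{eq:nest}, every $\phi_j(u_i)$ is defined. The second chain of inclusions and (D3) show that it vanishes for $i\perp j$. The first chain and (D4) show that all these pairings factor through one linear map of rank at most $r$. Lemma \ref{lem:matroid} now gives a representation over $\Q$.
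\end{proof}

\section{Discussion and Future Work}

The full PHT determines a shape by an explicit inversion formula. A finite sample behaves very differently. It can force a shape to exhibit a solution of a Diophantine equation while giving no computable bound on the size of that solution. In the dimensions covered here, an algorithm that tests barcodes for realizability must therefore assume something more, such as a bound on the complexity of the shape. Three questions remain open.
\begin{enumerate}
\item Is realizability decidable in $\R^2$ and $\R^3$? Our link lies in the three-dimensional boundary of a convex set, so the construction has no direct analogue there. In positive characteristic, dimensions $4$ and $5$ are also open.
\item How many directions are needed for undecidability? Our set is fixed but very large, since it comes from an equation that defines an undecidable set. We also do not know whether Theorem \ref{thm:gap-intro} holds for a fixed set of directions.
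\item Is approximate realizability decidable over a finite field? The proof of Theorem \ref{thm:all} uses an exact Betti number, which short bars can change. A positive answer would give a computational reason to prefer finite coefficients.
\end{enumerate}

\end{document}
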